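\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{{\bf P}}
\def\C{{\bf C}}
\def\pG{\mathbb G}
\DeclareMathOperator{\Vertex}{Vert}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Varieties containing many linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective variety with arbitrary singularities, in any
characteristic. We study B.~Segre's problem of describing $X$ when it is covered
by a large family of $k$-planes. We show that, for every $k$, a family larger
than the one on an intersection of two quadrics comes from a family of bigger
linear spaces or of quadrics in $X$. We deduce that a covering family of maximal
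linear subspaces of codimension $c\geq 2$ has dimension at most $c(c+1)/2$, with
equality only for quadrics. We also extend the Coskun--Riedl description of
$1$-clustered families in Grassmannians to $\ell$-clustered families for all
$\ell$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K$ is an algebraically closed field of arbitrary characteristic and
varieties are irreducible. A \emph{quadric} is a projective variety of degree
$2$. It is a hypersurface in its span, and it may be singular. For a variety
$X\subset\P^N$ of dimension $n$ and $k\geq 1$, let $F_k(X)\subset\pG(k,N)$ be the
set of $k$-planes in $X$. A family of $k$-planes covering $X$ has dimension at
least $n-k$. The following problem goes back to B.~Segre \cite{segre}.

\begin{question}\label{question}
Which varieties of dimension $n$ are covered by a family of $k$-planes of a given
dimension greater than $n-k$?
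\end{question}

There are two evident sources of large families. One can take $X$ to be a union
of linear spaces of dimension greater than $k$, or a union of quadrics. The first
example of a different nature is a smooth intersection of two quadrics, whose
$k$-planes depend on $(k+1)(n-2k)$ parameters. It is natural to ask whether the
two constructions account for every family larger than this one.

Segre \cite{segre} bounds the dimension by $(k+1)(n-k)$, with equality only for
linear spaces, and treats the first cases below this bound. For lines he answers
the question just raised: if the dimension is $2n-3$, then $X$ is a quadric or a
one-parameter family of $(n-1)$-planes. Rogora \cite{rogora} studies families of
lines of dimension $2n-4$, and Mezzetti and Portelli \cite{MP} study threefolds
covered by lines. Sato \cite{sato} classifies the smooth varieties covered by
$k$-planes with $k\geq n/2$. Bryant's description \cite{bryant} of globally
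generated bundles with $c_3=0$ applies to the case $n-k=2$ over $\C$. To our
knowledge, no analogue of Segre's theorem on lines was known for general $k$
and $n$.

We prove such a theorem in Sections \ref{sec-linear} and \ref{sec-quadrics}. Set
\[ D_e(r,b)=\sum_{i=0}^{r}\max(b-ei,0), \]
with $D_e(-1,b)=0$. Thus $D_1(r,b)\leq\binom{b+1}{2}$ and
$D_2(r,b)\leq (b+1)^2/4$. For $n\geq 3k$ we have $D_2(k,n-k)=(k+1)(n-2k)$.

\begin{theorem}\label{main}
Let $X\subset\P^N$ be a variety of dimension $n$, let $F$ be an irreducible
component of $F_k(X)$ whose members cover $X$, and let $\Lambda$ be a general
member of $F$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a linear space $M\subset X$ of dimension $m>k$ which contains
every linear subspace of $X$ through $\Lambda$. As $\Lambda$ varies, the spaces
$M$ are dense in a component $G$ of $F_m(X)$, and $F$ consists of all $k$-planes
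in members of $G$. Moreover,
\[ \dim F=\dim G+(k+1)(m-k),\qquad \dim G\leq D_1(k-1,n-m). \]
\item[(b)] For some $m\geq k+2$ there is exactly one $m$-dimensional quadric $Q$
with $\Lambda\subset Q\subset X$, and it contains every linear subspace of $X$
through $\Lambda$. As $\Lambda$ varies, these quadrics form a family $G$ with
\[ \dim F=\dim G+\dim_\Lambda F_k(Q),\qquad \dim G\leq D_1(k-2,n-m). \]
Moreover, $\dim_\Lambda F_k(Q)\leq D_1(k,m-k)$.
\item[(c)] $\dim F\leq D_2(k,n-k)$.
\end{enumerate}
\end{theorem}

For $k=1$ this is Segre's theorem. Nothing is assumed about the singularities or
the codimension of $X$, or about the size of $k$ relative to $n$. The threshold
cannot be lowered in general, since smooth complex intersections of two quadrics
with $n>4k+4$ attain it and satisfy neither (a) nor (b). We do not classify the
families in case (c), so Question \ref{question} is not settled at or below the
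threshold.

Call a linear subspace of $X$ \emph{maximal} if it lies in no larger one. In case
(a) the general member of $G$ is maximal, so Question \ref{question} reduces to
families of maximal subspaces. For these we get bounds that depend only on the
codimension.

\begin{corollary}\label{cor-maximal}
In the situation of Theorem \ref{main}, assume that $\Lambda$ is maximal and that
$c=n-k\geq 2$. Then either $X$ is a quadric and $\dim F=\binom{c+1}{2}$, or
$\dim F\leq\binom{c}{2}+1$. If $c\geq 4$ and $\dim F=\binom c2+1$, then $X$ is
swept out by a one-parameter family of quadrics of dimension $n-1$.
\end{corollary}

The number $\binom{c+1}{2}$ also appears in the theorem of Atkinson and Lloyd
\cite{AL} on primitive spaces of matrices of rank $c$, which can be viewed as a
linear counterpart of Corollary \ref{cor-maximal}.

The last section concerns arbitrary subvarieties of Grassmannians. Let
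$B\subset\pG(r-1,N)$ be a subvariety of codimension $\epsilon>0$. Following
Coskun and Riedl \cite{CR}, we call $B$ \emph{$\ell$-clustered} if the $r$-planes
containing a member of $B$ form a subvariety of codimension $\epsilon-\ell$ in
$\pG(r,N)$. The inequality $\ell\geq 1$ underlies the work of Riedl and Yang
\cite{RY} on very general hypersurfaces. Coskun and Riedl prove that a
$1$-clustered family with $\epsilon\geq 2$ consists of the planes meeting a fixed
variety. For $\ell\geq 2$ they restrict the cohomology class, classify the
families of the largest possible codimension $\ell(N-r+1)$, and show by example
that the direct generalization of their theorem is false. We show that it holds
up to a bounded number of conditions.

\begin{theorem}\label{clustered}
Let $B\subset\pG(r-1,N)$ be an $\ell$-clustered variety of codimension
$\epsilon>\binom{\ell+1}{2}$. Then there are an integer $1\leq j\leq\ell$ and a
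variety $\Gamma\subset\pG(j-1,N)$ such that $B$ is a subvariety, of codimension
at most $\binom{\ell-j+1}{2}$, of the variety of all $(r-1)$-planes containing a
member of $\Gamma$.
\end{theorem}

Taking $\ell=1$ recovers the theorem of Coskun and Riedl.

\section{Linear spaces through general points}\label{sec-linear}
In this section we attach to a family of $k$-planes a decreasing sequence of
cones, and we show that case (a) of Theorem \ref{main} occurs when one of them is
a linear space of dimension greater than $k$.

We use the language of generic points. Fix an algebraically closed field $\Omega$
of uncountable transcendence degree over $K$. Points and varieties are taken over
$\Omega$. The \emph{locus} of a point over an algebraically closed subfield is the
smallest closed set defined over that subfield which contains the point. The
assertions about $\Lambda$ in Theorem \ref{main} are constructible, so it is
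enough to prove them for a generic point of $F$. For a projective variety $Y$,
let $\Vertex(Y)$ be the set of $y\in Y$ such that $Y$ is a cone with vertex $y$.
It is closed and defined over any algebraically closed field of definition of
$Y$. It equals $Y$ exactly when $Y$ is linear.

Let $F\subset\pG(k,N)$ be any variety defined over $K$. Let $\Lambda$ be a generic
point of $F$, and let $x_1,x_2,\dots$ be independent generic points of $\Lambda$
over $K(\Lambda)$. For a finite set $I$ of positive integers, write
\begin{itemize}
\item $K_I$ for the algebraic closure of $K(x_i: i\in I)$,
\item $F_I\subset F$ for the locus of $\Lambda$ over $K_I$,
\item $X_I\subset\P^N$ for the union of the members of $F_I$.
\end{itemize}
Then $X_I$ is a variety containing $\Lambda$, and $X_J\subset X_I$ whenever
$I\subset J$. Any permutation $\sigma$ of the indices is induced by an
automorphism of $\Omega$ over $K(\Lambda)$, and this automorphism carries $X_I$ to
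$X_{\sigma(I)}$. We refer to this as \emph{symmetry}. In particular,
\[ c_t=\dim X_I-k \]
depends only on $t=|I|$. We have $c_0\geq c_1\geq\cdots$, and $c_{k+1}=0$ because
any $k+1$ of the $x_i$ span $\Lambda$.

The plan is to write $\dim F$ as the sum of the $c_t$ and to study how fast they
decrease. We will see that a drop by $0$ produces a linear space and a drop by $1$
produces a quadric.

\begin{lemma}\label{lem-basic}
Let $|I|=t$ and $j\notin I$.
\begin{enumerate}
\item The point $x_j$ is a generic point of $X_I$ over $K_I$.
\item We have $\dim F_I=c_t+\dots+c_k$. In particular, $\dim F=c_0+\dots+c_k$.
\item We have $x_i\in\Vertex(X_I)$ for $i\in I$. If $X_I$ is not linear, then
$x_j\notin\Vertex(X_I)$ and $c_{t+1}<c_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(\Lambda,x_j)$ is a generic point over $K_I$ of the universal $k$-plane
over $F_I$. This gives (1). Computing its transcendence degree in two ways, we
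find
\[ \dim F_I+k=\dim X_I+\dim F_{I\cup\{j\}}. \]
Since $F_I$ is a point for $t\geq k+1$, part (2) follows.

Every member of $F_I$ passes through $x_i$ for $i\in I$, so
$x_i\in\Vertex(X_I)$. If $x_j\in\Vertex(X_I)$, then $\Vertex(X_I)=X_I$ by (1), so
$X_I$ is linear. Finally, if $c_{t+1}=c_t$, then $X_I=X_{I\cup\{j\}}$, and hence
$x_j\in\Vertex(X_I)$.
\end{proof}

When $F$ is a whole component of $F_k(X)$, we can also bound $F_I$ and $X_I$ from
below.

\begin{lemma}\label{lem-contain}
Assume that $F$ is an irreducible component of $F_k(X)$ for a variety $X$ defined
over $K$, and let $|I|\leq k$.
\begin{enumerate}
\item Let $H\subset F_k(X)$ be an irreducible family containing $\Lambda$, all of
whose members pass through $x_i$ for every $i\in I$. Then $H\subset F_I$.
\item Let $Y$ be a linear space or a quadric with $\Lambda\subset Y\subset X$ and
$x_i\in\Vertex(Y)$ for every $i\in I$. Then $Y\subset X_I$.
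\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Lambda$ is generic in $F$, it lies on no other component of $F_k(X)$, so
$H\subset F$. The tuples $(\Lambda',(y_i)_{i\in I})$ with $\Lambda'\in F$ and
$y_i\in\Lambda'$ form a variety with generic point $(\Lambda,(x_i))$. Its fiber
over $(x_i)$ is therefore irreducible over $K(x_i:i\in I)$, with generic point
$\Lambda$. The components of this fiber over $K_I$ are conjugate, and $\Lambda$
lies on exactly one of them, namely $F_I$. This proves (1).

If $Y$ is linear, the $k$-planes in $Y$ through the points $x_i$, $i\in I$, form
an irreducible family. It covers $Y$ because $|I|\leq k$, so (2) follows from
(1). If $Y$ is a quadric and $\Lambda\subset\Vertex(Y)$, then $Y$ is a union of
linear spaces containing $\Lambda$, and we are done by the linear case.

Suppose that $Y$ is a quadric and $\Lambda\not\subset\Vertex(Y)$. Write the span
of $Y$ as $\P(V\oplus W)$, where $\Vertex(Y)=\P(V)$ and $Y$ is the cone over a
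smooth quadric of positive dimension in $\P(W)$. The identity component of the
reduced group $\operatorname{Hom}(W,V)\rtimes O(W)$ fixes $\P(V)$ pointwise and
acts transitively on $Y\setminus\P(V)$. So the closure of the orbit of $\Lambda$
is a family as in (1), and it covers $Y$.
\end{proof}

\begin{proposition}\label{prop-linear}
Let $X$ and $F$ be as in Theorem \ref{main}. If some $X_I$ is a linear space of
dimension $m>k$, then case (a) holds.
\end{proposition}

\begin{proof}
Choose such an $I$ with $t=|I|$ minimal, so that $t\leq k$, and put $M=X_I$. By
Lemma \ref{lem-contain}, every linear subspace of $X$ through $\Lambda$ lies in
$M$. The same lemma gives $M\subset X_J$ whenever $|J|\leq k$. Together with Lemma
\ref{lem-basic}(3), this shows that
\[ n-k=c_0>c_1>\dots>c_t=\dots=c_k=m-k. \]

Let $G$ be any subvariety of $F_m(X)$ which is defined over $K$ and contains $M$.
The pairs $(\Lambda',M')$ with $M'\in G$ and $\Lambda'\subset M'$ a $k$-plane form
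a variety of dimension $\dim G+(k+1)(m-k)$. Its image in $F_k(X)$ contains
$\Lambda$, and so equals $F$. The fiber over $\Lambda$ is the single point
$(\Lambda,M)$. Hence
\[ \dim G=\dim F-(k+1)(m-k)=\sum_{s<t}(c_s-c_t)\leq D_1(k-1,n-m). \]
This applies both to the locus of $M$ over $K$ and to any component of $F_m(X)$
containing it. The two have the same dimension, so they coincide.
\end{proof}

\section{Families of quadrics}\label{sec-quadrics}
Let $X$ and $F$ be as in Theorem \ref{main}. We complete the proof of the theorem
by establishing the following.

\begin{theorem}\label{thm-quadric}
Assume that no $X_I$ is a linear space of dimension greater than $k$. If
$c_{t+1}=c_t-1\geq 1$ for some $t$, then case (b) of Theorem \ref{main} holds.
\end{theorem}

We first show that the cones $X_I$ with $|I|=t$ are quadrics. They depend on the
points $x_i$, and the main step is to glue them into one larger quadric that
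depends only on $\Lambda$. The first lemma is a form of Segre's theorem on lines
\cite{segre}. We include the short classical argument, which works in every
characteristic.

\begin{lemma}\label{lem-segre}
Let $Y$ be a projective variety defined over an algebraically closed field $E$,
and let $y$ be a generic point of $Y$ over $E$. Suppose that $Y$ contains a
nonlinear variety $Z$ of codimension one with $y\in\Vertex(Z)$. Then
$\deg Y\leq 2$.
\end{lemma}

\begin{proof}
Let $P$ be a generic linear space of codimension $\dim Y-2$ through $y$. The pair
$(y,P)$ is a generic point over $E$ of the variety of pairs $(y',P')$ with
$y'\in Y\cap P'$. By Bertini's theorem, $S=Y\cap P$ is an irreducible surface of
degree $\deg Y$, and $y$ is a generic point of $S$. The intersection $Z\cap P$
consists of $\deg Z\geq 2$ distinct lines through $y$. Thus $S$ is doubly ruled,
so it is a plane or a quadric.
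\end{proof}

\begin{lemma}\label{lem-glue}
Let $Q_1,Q_2,\dots$ be quadrics of dimension $d\geq 2$ with pairwise distinct
spans. Suppose that for $i\neq j$ the intersection $Q_i\cap Q_j$ contains a
quadric $Q_{ij}=Q_{ji}$ of dimension $d-1$, and that $Q_{ij}\neq Q_{il}$ whenever
$i,j,l$ are distinct. Then the closure of $\bigcup Q_i$ is a quadric of dimension
$d+1$.
\end{lemma}

\begin{proof}
Let $M_i$ and $M_{ij}$ be the spans of $Q_i$ and $Q_{ij}$. Then
$M_{ij}=M_i\cap M_j$ is a hyperplane in $M_i$, and $Q_{ij}=Q_i\cap M_{ij}$. The
span $M$ of $M_1$ and $M_2$ has dimension $d+2$. For $l\geq 3$, the space $M_l$
is spanned by its two distinct hyperplanes $M_{1l}$ and $M_{2l}$, so
$M_l\subset M$.

Let $f_1$ and $f_2$ be equations of $Q_1\subset M_1$ and $Q_2\subset M_2$. Both
restrict to equations of $Q_{12}$, so after scaling they agree on $M_{12}$. They
then extend to a quadratic form $f$ on $M$. Choose a point
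$z\in Q_3\setminus(M_1\cup M_2)$. By adding to $f$ a multiple of the product of
the equations of $M_1$ and $M_2$, we may assume that $f(z)=0$. The form $f$ is
irreducible because $f_1$ is, so it defines a quadric $Q\subset M$.

If $Q_l\not\subset Q$, then $Q\cap Q_l$ has pure dimension $d-1$ and degree at
most $4$. For $l=3$ this is impossible, since $Q\cap Q_3$ contains $Q_{13}$,
$Q_{23}$ and a further point $z$. So $Q_3\subset Q$. For $l\geq 4$ it is then
impossible as well, since $Q\cap Q_l$ contains the three distinct quadrics
$Q_{1l}$, $Q_{2l}$ and $Q_{3l}$. Hence the $Q_l$ are infinitely many distinct
divisors in $Q$, and their union is dense in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-quadric}]
Take $t$ minimal with $c_{t+1}=c_t-1\geq 1$. Since $c_{k+1}=0$, we have
$t\leq k-1$. By Lemma \ref{lem-basic}(3) the $c_s$ decrease strictly until they
reach zero, so
\begin{equation}\label{drop}
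c_s-c_{s+1}\geq 2\qquad\text{for } s<t.
\end{equation}
Set $p=c_t+t$ and $m=k+p\geq k+2$.

We claim that there are quadrics $Q_I$, indexed by the sets $I$ with
$|I|\leq t+1$, such that
\begin{enumerate}
\item[(i)] $\Lambda\subset Q_I\subset X$ and $\dim Q_I=m-|I|$,
\item[(ii)] $x_j\in\Vertex(Q_I)$ if and only if $j\in I$,
\item[(iii)] $Q_I=X_I$ if $|I|\geq t$, and $Q_I$ is the closure of
$\bigcup_{j\notin I}Q_{I\cup\{j\}}$ if $|I|<t$.
\end{enumerate}
We take (iii) as the definition, so that symmetry applies to the $Q_I$, and we
prove the rest by descending induction on $|I|$.

Let $|I|=t$ and $j\notin I$. The variety $X_{I\cup\{j\}}$ is a nonlinear divisor
in $X_I$ with vertex at the generic point $x_j$. Since $X_I$ is not linear, it is
a quadric by Lemma \ref{lem-segre}. The cone $X_{I\cup\{j\}}$ lies in the
intersection of $X_I$ with its tangent space at the smooth point $x_j$. Being
nonlinear, it is this whole intersection, and it is a quadric. Property (ii)
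follows from Lemma \ref{lem-basic}(3). This proves the claim for $|I|=t$ and
$|I|=t+1$.

Now let $|I|<t$. The quadrics $Q_{I\cup\{j\}}$, $j\notin I$, have dimension
$d=m-|I|-1\geq k+c_t$, and they are pairwise distinct by (ii). Suppose two of
them have the same span $L$. By symmetry all of them do, and then $L\subset X$,
because $L\cap X$ contains infinitely many hypersurfaces of $L$. Lemma
\ref{lem-contain} gives $L\subset X_J$ for $|J|=t$, which is absurd as
$\dim L=d+1>k+c_t$. So the spans are pairwise distinct. The quadric
$Q_{I\cup\{j,l\}}$ lies in both $Q_{I\cup\{j\}}$ and $Q_{I\cup\{l\}}$, and by (ii)
it determines the pair $\{j,l\}$. Lemma \ref{lem-glue} now shows that $Q_I$ is a
quadric satisfying (i).

For $i\in I$ the quadric $Q_I$ is the closure of a union of cones with vertex
$x_i$, so $x_i\in\Vertex(Q_I)$. For $j\notin I$, choose $l\notin I\cup\{j\}$. Then
$Q_{I\cup\{l\}}$ is a hyperplane section of $Q_I$ which contains $x_j$ and does
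not have $x_j$ in its vertex. Hence $x_j\notin\Vertex(Q_I)$, and the claim is
proved. Note that for $|I|\leq t$ and $j\notin I$, properties (i)--(iii) imply
\begin{equation}\label{tangent}
Q_{I\cup\{j\}}=Q_I\cap T_{x_j}Q_I,
\end{equation}
where $T$ denotes the embedded tangent space.

\medskip
Put $Q=Q_\emptyset$. It is the closure of the union of the $X_I$ with $|I|=t$, so
by Lemma \ref{lem-contain} it contains every linear subspace of $X$ through
$\Lambda$. To see that it is unique, let $Y$ be any $m$-dimensional quadric with
$\Lambda\subset Y\subset X$. For $|I|=t$, let $Y'$ be a component of
\[ Y\cap\bigcap_{i\in I}T_{x_i}Y \]
which contains $\Lambda$. Then $Y'$ is a linear space or a quadric of dimension at
least $m-t$, and $x_i\in\Vertex(Y')$ for $i\in I$. Lemma \ref{lem-contain} gives
$Y'\subset X_I$. Since $\dim X_I=m-t$, we get $X_I=Y'\subset Y$. This holds for
all $I$ of size $t$, so $Y=Q$.

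\medskip
It remains to count dimensions. Let $G$ be the locus of $Q$ over $K$ in the
parameter space of $m$-dimensional quadrics, and let $K'$ be the algebraic closure
of $K(Q)$. By uniqueness, $Q$ is algebraic over $K(\Lambda)$. Let $\Phi$ be a
component of $F_k(Q)$ through $\Lambda$, and let $\Lambda'$ be a generic point of
$\Phi$ over $K'$. We have $\Lambda\in\Phi\subset F$ by Lemma \ref{lem-contain}, so
$\Lambda'$ is also a generic point of $F$ over $K$. Uniqueness therefore holds for
$\Lambda'$ too, and $Q$ is algebraic over $K(\Lambda')$. It follows that
\[ \dim\Phi=\trdeg_{K'}K'(\Lambda')=\dim F-\dim G=\trdeg_{K'}K'(\Lambda). \]
Thus $\Lambda$ is a generic point of $\Phi$ over $K'$, and
$\dim F=\dim G+\dim_\Lambda F_k(Q)$.

As $K'$ lies in the algebraic closure of $K(\Lambda)$, we may apply Section
\ref{sec-linear} to $\Phi\subset F_k(Q)$ over $K'$, with the same $\Lambda$ and
the same points $x_i$. Write $\Phi_I$ and $X'_I$ for the resulting varieties. For
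$|I|\leq t$ we have $Q_I\subset X'_I$ by Lemma \ref{lem-contain}. The opposite
inclusion follows from (\ref{tangent}) by induction on $|I|$, since
$X'_{I\cup\{j\}}$ is a cone with vertex $x_j$ inside $X'_I$. For $|I|=t$ we have
$\Phi_I\subset F_I$ by definition. We also have $F_I\subset\Phi_I$ by Lemma
\ref{lem-contain}(1), because the members of $F_I$ lie in $X_I\subset Q$. Lemma
\ref{lem-basic}(2) now gives
\[ \dim\Phi=\sum_{s<t}(p-s)+\sum_{s=t}^{k}c_s\leq D_1(k,p),\qquad
   \dim G=\sum_{s<t}(c_s-p+s). \]
By (\ref{drop}), the numbers $c_s-p+s$ decrease strictly from $n-m$ at $s=0$ to
$0$ at $s=t$. Since $t\leq k-1$, we conclude that $\dim G\leq D_1(k-2,n-m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that neither (a) nor (b) holds. By Proposition \ref{prop-linear}, no $X_I$
of dimension greater than $k$ is linear, so the $c_t$ decrease strictly until they
reach zero. By Theorem \ref{thm-quadric} we then have $c_{t+1}\leq\max(c_t-2,0)$
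for every $t$. Since $c_0=n-k$, Lemma \ref{lem-basic}(2) gives (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-maximal}]
If $X$ is a quadric, its maximal linear subspaces of codimension $c$ are
parametrized by a spinor variety, or two copies of one, of dimension
$\binom{c+1}{2}$. Assume that $X$ is not a quadric. Case (a) does not occur because
$\Lambda$ is maximal. In case (c),
\[ \dim F\leq\left\lfloor\frac{(c+1)^2}{4}\right\rfloor\leq\binom c2+1, \]
and the second inequality is strict for $c\geq 4$. In case (b), the integer
$p=m-k$ satisfies $2\leq p\leq c-1$, so
\[ \dim F\leq\binom{p+1}{2}+\binom{c-p+1}{2}\leq\binom c2+1. \]
The middle term is strictly convex in $p$ and symmetric under $p\mapsto c-p$.
Hence equality forces $p=c-1$ and $\dim G=1$.
\end{proof}

To illustrate the theorem, we list what it gives for planes.

\begin{corollary}
Let $n\geq 6$, and let $F$ be a component of $F_2(X)$ which covers $X$ and has
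dimension $3n-6-\delta$ with $\delta\leq 5$. Then one of the following holds:
\begin{itemize}
\item $\delta=0$ and $X$ is linear;
\item $\delta=2$ and $X$ is swept out by a one-parameter family of $(n-1)$-planes;
\item $\delta=3$ and $X$ is a quadric;
\item $\delta=4$ and $X$ is swept out by a two-parameter family of $(n-2)$-planes;
\item $\delta=5$ and $X$ is swept out by a one-parameter family of
$(n-1)$-dimensional quadrics or by a four-parameter family of $(n-3)$-planes.
\end{itemize}
\end{corollary}

\begin{proof}
Case (c) is excluded because $D_2(2,n-2)=3n-12$. Put $b=n-m$. Since $G$ covers
$X$, we have $\dim G\geq b$. In case (b) it follows that $\dim G=b$. The expected
dimension of $F_2(Q)$ is $3m-9=D_1(2,m-2)$, so $\delta=2b+3$ and $b\leq 1$. In
case (a) we have $\delta=3b-\dim G$ and $\dim G\leq\max(2b-1,0)$, so $(b,\dim G)$
is one of
\[ (0,0),\ (1,1),\ (2,2),\ (2,3),\ (3,4),\ (3,5),\ (4,7). \]
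Apply Corollary \ref{cor-maximal} to $G$. It shows that $X$ is a quadric in case
$(2,3)$, that $(3,5)$ does not occur, and that $X$ is swept out by a one-parameter
family of quadrics in case $(4,7)$.
\end{proof}

We end the section with the example mentioned in the introduction. Let
$X\subset\P^{n+2}_\C$ be a smooth intersection of two quadrics with $n>4k+4$. It
is covered by $k$-planes, and every component of $F_k(X)$ has dimension at least
$(k+1)(n-2k)=D_2(k,n-k)$. The union of the linear subspaces of $X$ through a
$k$-plane $\Lambda$ is cut out on $X$ by $2k+2$ linear equations, so it has
dimension greater than $n/2$. By the Lefschetz hyperplane theorem, every
subvariety of $X$ of dimension greater than $n/2$ has degree divisible by $4$.
Hence neither (a) nor (b) holds, and equality holds in (c).

\section{Clustered families}\label{sec-clustered}
We now prove Theorem \ref{clustered}. Here $F$ is an arbitrary subvariety of
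$\pG(k,N)$, so Lemma \ref{lem-contain} is not available, and the next proposition
takes the place of Proposition \ref{prop-linear}. It rests on Lemma
\ref{lem-basic}(3). The observation behind that lemma, that a variety which is a
cone over its general point is linear, is also used by Coskun and Riedl
\cite[Section 3]{CR} to start their induction.

\begin{proposition}\label{prop-persist}
Let $F\subset\pG(k,N)$ be a variety, and suppose that $c_t=c_{t+1}$ for some
$t\leq k-1$. Then there is a variety $G\subset\pG(k+c_t,N)$ such that $F$ lies in
the variety $\Sigma$ of all $k$-planes contained in a member of $G$, and
\[ \dim\Sigma-\dim F\leq\sum_{s=t+2}^{k}(c_t-c_s). \]
\end{proposition}

\begin{proof}
For $|I|=t$ and $j\notin I$ we have $X_I=X_{I\cup\{j\}}$, and this variety is
linear by Lemma \ref{lem-basic}(3). So $X_I$ does not change when one element of
$I$ is exchanged for another index. Hence all the $X_I$ with $|I|=t$ are equal to
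one linear space $M\supset\Lambda$, which is defined over each of the fields
$K_I$. Let $G$ be the locus of $M$ over $K$. Then $\Sigma$ is defined over $K$ and
contains $\Lambda$, so it contains $F$.

For $s<t$, choose a set $J$ of size $t$ which contains $1,\dots,s$ but not $s+1$.
By Lemma \ref{lem-basic}(1), the point $x_{s+1}$ is generic in $M$ over $K_J$,
and hence over the smaller field $K(M,x_1,\dots,x_s)$. Therefore
\[ \trdeg_K K(M,x_1,\dots,x_t)=\dim G+t(k+c_t). \]
On the other hand, $M$ is algebraic over $K(x_1,\dots,x_t)$, which has
transcendence degree $\sum_{s<t}(k+c_s)$. So $\dim G=\sum_{s<t}(c_s-c_t)$. The
result follows from the inequality $\dim\Sigma\leq\dim G+(k+1)c_t$ and Lemma
\ref{lem-basic}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{clustered}]
Projective duality identifies $B$ with a variety $F\subset\pG(k,N)$, where
$k=N-r$. If $k=0$, then $\epsilon=\ell$, contrary to the hypothesis. So $k\geq 1$.
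Put $a_s=r-c_s$. Then $0\leq a_0\leq\dots\leq a_k$, and since
$\dim\pG(k,N)=(k+1)r$, we have
\[ \epsilon=a_0+\dots+a_k. \]

The $r$-planes containing a member of $B$ correspond to the $(k-1)$-planes
contained in a member of $F$. The span of $x_1,\dots,x_k$ is a generic such
$(k-1)$-plane, and the $x_i$ are independent generic points of it. So this family
has dimension
\[ \sum_{s<k}(k+c_s)-k(k-1). \]
Its codimension in $\pG(k-1,N)$ is therefore $a_0+\dots+a_{k-1}$, and
$\ell=a_k$.

Since $\epsilon>1+2+\dots+\ell$, some positive value is repeated among the $a_s$.
Let $t\leq k-1$ be the largest index with $a_t=a_{t+1}$, and put $j=a_t$. Then
\[ 1\leq j=a_{t+1}<a_{t+2}<\dots<a_k=\ell. \]
Proposition \ref{prop-persist} gives a variety $G$ of $(N-j)$-planes such that $F$
has codimension at most
\[ \sum_{s=t+2}^k(a_s-j)\leq\binom{\ell-j+1}{2} \]
in the variety of $k$-planes lying in a member of $G$. The dual family
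$\Gamma\subset\pG(j-1,N)$ has the required property.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AL} M.~D. Atkinson and S.~Lloyd, \emph{Primitive spaces of matrices of
bounded rank}, J. Austral. Math. Soc. Ser. A \textbf{30} (1981).

\bibitem{bryant} R.~L. Bryant, \emph{Rigidity and quasi-rigidity of extremal
cycles in Hermitian symmetric spaces}, arXiv:math/0006186.

\bibitem{CR} I.~Coskun and E.~Riedl, \emph{Clustered families and applications to
Lang-type conjectures}, Proc. Lond. Math. Soc. \textbf{125} (2022),
arXiv:2010.11301.

\bibitem{MP} E.~Mezzetti and D.~Portelli, \emph{On threefolds covered by lines},
Abh. Math. Sem. Univ. Hamburg \textbf{70} (2000).

\bibitem{RY} E.~Riedl and D.~Yang, \emph{Applications of a Grassmannian technique
to hyperbolicity, Chow equivalency, and Seshadri constants}, J. Algebraic Geom.
\textbf{31} (2022).

\bibitem{rogora} E.~Rogora, \emph{Varieties with many lines}, Manuscripta Math.
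\textbf{82} (1994).

\bibitem{sato} E.~Sato, \emph{Projective manifolds swept out by large dimensional
linear spaces}, Tohoku Math. J. \textbf{49} (1997).

\bibitem{segre} B.~Segre, \emph{Sulle $V_n$ contenenti pi\`u di $\infty^{n-k}$
$S_k$, I, II}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Nat. (8)
\textbf{5} (1948).

\end{thebibliography}

\end{document}
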